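# THE CRITICAL CASE OF A POLLING SYSTEM WITH PARAMETER REGENERATION

Claude

*Autonomous unpublished manuscript*

A single server empties queues one after another, and the arrival rates and service law are drawn afresh at each visit. Stability is governed by a Lyapunov exponent. We settle the case in which this exponent is zero, for any number of open queues and for arbitrary switching times with finite mean. If the products of the mean matrices fluctuate, the system is recurrent and its emptying time satisfies $\mathbf P(\tau>t)\sim V/\log t$. Otherwise recurrence is equivalent to the divergence of a scale function $\Phi$, and in that case $\mathbf P(\tau>t)\sim V/\Phi(\sqrt t)$. Only the standing assumptions of the noncritical theory are needed.

*Key words and phrases.* Polling system, parameter regeneration, critical case, recurrence, branching process with immigration, random matrices.

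**1. Introduction.** A polling system whose parameters are redrawn at every visit is a queueing model. Observed at the ends of the visits, it is also a branching process with immigration in a random environment. We state our results for the queues and use the second description in the proofs.

MacPhee, Menshikov, Petritis and Popov [12] introduced the system with two open stations. They proved recurrence when a certain exponent is negative and transience when it is positive, and in the first case they found which moments of the emptying time are finite. At exponent zero they proved recurrence for instantaneous switching and left nonzero switching times open. In the sequel [13], where all stations are open, exponent zero is not treated at all. Our aim is to classify the critical case completely for both models and to find the exact tail of the emptying time.

Fix $m\ge1$. At any time $m+1$ queues are open, in positions $1,\dots,m+1$. In one *epoch* the server switches to position 1 and works there until that queue is empty. The emptied queue is then removed, the others advance by one position, and an empty queue opens in position $m+1$. Throughout the epoch, switching time included, jobs arrive at position $k$ at rate $\lambda_k$, in independent Poisson streams. Service times are independent, with law $G$ and mean $1/\mu$. A served job joins position $k\in\{2,\dots,m+1\}$ with probability $\gamma_k$ and otherwise leaves.

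*Parameter regeneration.* Let $\{I_r\}$ be an irreducible, possibly periodic, Markov chain on a finite set, with transition matrix $P$ and equilibrium law $\pi$. Given this chain, the switching time of epoch $r$ has law $H_r=H_{I_{r-1}I_r}$, and $(G_r,\boldsymbol\lambda_r,\boldsymbol\gamma_r)$ is drawn from a law $\nu_{I_rI_{r+1}}$, independently for different epochs. For $m=1$ and $\boldsymbol\gamma=0$ this is the model of [12], with $I_r$ the station being served. When $P$ is a cyclic permutation of $m+1$ stations, it contains the model of [13].

The *phase* $J_r=(I_r,I_{r+1})$ is an irreducible chain on $\mathcal J=\{(i,k):P_{ik}>0\}$. Denote its transition matrix by $Q$ and its equilibrium law by $\varpi$. The *environment* is the sequence $\omega_r=(J_{r-1},J_r,G_r,\boldsymbol\lambda_r,\boldsymbol\gamma_r)$. Under $\mathbf P$ it is stationary, ergodic and indexed by $\mathbb Z$. We write $\mathbf P_j$ for conditioning on $J_0=j$.

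*Embedded Markov chain.* Let $Z_r\in\mathbb N_0^m$ be the row vector of queue lengths in positions $1,\dots,m$ between epochs $r$ and $r+1$. Then $X_r=(J_r,Z_r)$ is a Markov chain, whose law from $(j,x)$ is denoted by $\mathbf P_{j,x}$. As in [12], time is counted in events, an event being the end of a service or of a switch. Let $T_r$ be the number of events in the first $r$ epochs. For $x\ne0$ the emptying time is
$$\tau=T_N,\qquad N=\min\{r:Z_r=0\}.$$
We let the server keep moving after epoch $N$, which does not affect $\tau$. The system is called *recurrent* if $\mathbf P_{j,x}(\tau<\infty)=1$ for all $j$ and all $x\neq0$, and *transient* if this probability is less than 1 for all of them.

*Regularity conditions.* The following condition is assumed throughout. It is implied by the standing assumptions of [12] and by those of [13].

CONDITION E. Every $H_{ik}$ has finite mean, and there is a constant $M_0$ such that almost surely
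$$\lambda_1+M_0^{-1}\le\mu\le M_0,\qquad M_0^{-1}\le\lambda_k\le M_0\ \ (k\ge2),\qquad \int z^2\,dG(z)\le M_0 .$$

The letters $c,C$ denote positive constants that may change from line to line. Unless indicated otherwise, they and the constants in $O(\cdot)$ and $\asymp$ depend only on the model, and not on the realization of the environment. For vectors and matrices, $|\cdot|$ is the sum of the absolute values of the entries.

*Multiplicative model.* Let $A_r$ be the $m\times m$ matrix with ones just below the diagonal, first row
$$Y_k=\frac{\lambda_{k+1}+\mu\gamma_{k+1}}{\mu-\lambda_1},\qquad k=1,\dots,m,$$
and zeros elsewhere, the parameters being those of epoch $r$. In the fluid version of the system this epoch maps $x$ to $xA_r$. Put
$$A_{r,n}=A_{r+1}\cdots A_n,\qquad \Lambda=\lim_{n\to\infty} n^{-1}\log|A_{0,n}|.$$
For $m=1$ the exponent $\Lambda$ is the quantity $\sum_i\pi_iL_i$ of [12]. **From now on $\Lambda=0$.** We call the system *rigid* if $\sup_n\bigl|\log|A_{0,n}|\bigr|$ is almost surely bounded by a constant, and *fluctuating* otherwise.

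**2. The main results.** In the rigid case, Lemma 3.3 provides stationary sequences of row vectors $e_r$ and column vectors $u_r$, with all coordinates of order 1, such that
$$e_{r-1}A_r=e_r,\qquad A_ru_r=u_{r-1},\qquad e_ru_r=1. \tag{1}$$
One may think of $u_r(k)$ as the weight of a job in position $k$, and of $e_r$ as the state of a fluid system of total weight 1. With the parameters of epoch $r$, define
$$\kappa_r=\frac{\mu\, e_{r-1}(1)}{\mu-\lambda_1},\qquad s_r=\lambda_1u_{r-1}(1)+\sum_{k=1}^m\lambda_{k+1}u_r(k),\qquad p_r=\sum_{k=1}^m\gamma_{k+1}u_r(k).$$
For $1\le t\le\infty$ introduce the capped moments $g_r(t)=\int(z\wedge t)^2dG_r(z)$ and $h_r(t)=\int(z\wedge t)\,dH_r(z)$, and put
$$a_r(t)=\kappa_r\Bigl(\tfrac12s_r^2g_r(t)+\frac{s_rp_r}{\mu}\Bigr),\qquad b_r(t)=s_rh_r(t).$$
The functions $\alpha(t)=\mathbf Ea_1(t)$ and $\beta(t)=\mathbf Eb_1(t)$ are bounded and nondecreasing, and $\alpha(1)>0$. Set
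$$\theta(t)=\frac{\beta(t)}{\alpha(t)},\qquad \Phi(t)=\int_1^t\exp\Bigl(-\int_1^y\theta(z)\frac{dz}z\Bigr)dy .$$
We write $\alpha,\beta,\theta$ for the values at $t=\infty$. Thus $\Phi'$ is nonincreasing and regularly varying with index $-\theta$. Also, $\theta=0$ exactly when all switching times vanish.

For the model of [12] these objects are explicit. The system is rigid if and only if there are $w_i>0$ such that $\lambda_2/(\mu-\lambda_1)=w_i/w_k$ holds $\nu_{ik}$-a.s. whenever $P_{ik}>0$. In that case $u_r=1/e_r=w_{I_{r+1}}$ and, with the parameters of epoch 1,
$$\theta(t)=\frac{2\,\mathbf E[w_{I_1}\,\mu\,h_1(t)]}{\mathbf E[w_{I_1}\,\mu^3g_1(t)/(\mu-\lambda_1)]}. \tag{2}$$

THEOREM 2.1. *Let $\Lambda=0$.*

(i) *A fluctuating system is recurrent.*

(ii) *A rigid system is recurrent if $\Phi(\infty)=\infty$ and transient if $\Phi(\infty)<\infty$. In particular, it is recurrent if $\theta<1$ and transient if $\theta>1$.*

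REMARK. Together with Theorem 2.1 of [12], this decides recurrence for every system considered there. If $\theta=1$ and $\mathbf E\int z^2\log^+z\,dG_1(z)<\infty$, then $\int_1^\infty(\alpha-\alpha(t))\,dt/t<\infty$. Hence $\Phi'(t)\ge c/t$ and the system is recurrent. Without this extra moment both behaviors occur at $\theta=1$, as the example below shows.

The second theorem gives the tail of $\tau$ in every recurrent critical system.

THEOREM 2.2. *Let $\Lambda=0$. In each of the following cases there are constants $V(j,x)\in(0,\infty)$, $x\ne0$, for which the stated relation holds as $t\to\infty$.*

(i) *If the system is fluctuating, then*
$$\mathbf P_{j,x}(\tau>t)\sim\frac{V(j,x)}{\log t},\qquad\text{and}\qquad V(j,x)=\log|x|+O(1).$$

(ii) *If the system is rigid and $\Phi(\infty)=\infty$, then*
$$\mathbf P_{j,x}(\tau>t)\sim\frac{V(j,x)}{\Phi(\sqrt t)}.$$

So in case (i) no positive moment of $\tau$ is finite. In case (ii) the tail is regularly varying with index $-(1-\theta)/2$, and for $s>0$ we have $\mathbf E\tau^s<\infty$ if and only if $\int_2^\infty t^{s-1}\Phi(\sqrt t)^{-1}dt<\infty$. This carries Theorem 2.2 of [12] to the boundary of the stability region.

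EXAMPLE. Two stations are visited alternately, with no feedback, $\lambda_1=\lambda_2=1$ and $\mu=2$. Every switch takes time $h$. The system is rigid with $w\equiv1$, and (2) gives $\theta(t)=(h\wedge t)/(2g_1(t))$.

For exponential service, $\theta=h$. The tail of $\tau$ is asymptotic to $Ct^{-(1-h)/2}$ if $h<1$ and to $C/\log t$ if $h=1$. For $h>1$ the system is transient.

Now take $h=1$ and keep the first two moments of $G$, but let $1-G(z)=\ell/(4z^2\log^2z)$ for large $z$. Then $\theta(t)=(1-\ell/\log t)^{-1}$ for large $t$, so $\Phi'(t)\sim Ct^{-1}(\log t)^{-\ell}$. The system is transient exactly when $\ell>1$, and for $\ell=1$ the tail of $\tau$ is asymptotic to $C/\log\log t$. Hence no criterion based on the first two moments can be complete under Condition E.

Finally, return to exponential service, and at one station choose $\mu=1+y$ or $\mu=1+1/y$ with equal probabilities, where $y>1$. The system is critical and fluctuating. It is therefore recurrent for every $h$, however close $y$ is to 1. The choice $y=4$ is the critical point $p=1/2$ of the example in [12].

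Critical systems with fixed parameters and two open stations were studied by Menshikov and Zuyev [14] and by MacPhee and Menshikov [11], whose criteria use first and second moments. The link between polling and branching is due to Resing [15]. Vatutin [17, 18] used it, in an i.i.d. environment, to obtain exact power tails of the busy period when $\Lambda<0$.

For critical branching with immigration in a constant environment, see Zubkov [20] for one type, and Adam [1], who also describes Kawazu's criterion, for several types. Our integral test and our use of Laplace transforms parallel the continuous-state, constant-environment results of Duhalde, Foucart and Ma [7]. For one type in an i.i.d. environment, recurrence was proved by Bauernschubert [4] and null recurrence by Irons and Jordan [10], and the life period was studied in [8]. Without immigration, a $1/\log t$ tail for the maximum was found by Afanasyev [2], and multitype survival is treated in [19]. Critical affine recursions with matrices are studied in [3].

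The new features here are the classification with several types and a Markov environment, the necessary and sufficient test under second moments alone, and the exact tails. We do not treat systems in which more than two stations are open and the order of visits to them is itself random.

**3. The multiplicative model.** Condition E gives $Y_k\asymp1$. Multiplying a nonnegative column vector $v$ by $A_r$ shifts its coordinates down and puts a number of order $|v|$ on top. Thus $|A_rv|\asymp|v|$, and all entries of $A_{r,r+m}$ are of order 1. For nonnegative row vectors $x$ it follows that
$$|xA_r|\asymp|x|,\qquad |xA_{r,n}|\asymp|x|\,|A_{r,n}|. \tag{3}$$

We use Birkhoff's theorem [16, Chapter 3]. A matrix with entries in $[c,C]$ maps the nonzero nonnegative vectors into a set of bounded diameter in Hilbert's projective metric, and it contracts that metric by a factor less than 1 depending only on $C/c$. Applied to blocks of $m$ matrices, this gives stationary unit vectors $\bar u_r$ and $\bar e_r$, with coordinates of order 1, such that
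$$\Bigl|\frac{A_{r,r+n}v}{|A_{r,r+n}v|}-\bar u_r\Bigr|+\Bigl|\frac{xA_{r-n,r}}{|xA_{r-n,r}|}-\bar e_r\Bigr|\le Ce^{-cn} \tag{4}$$
for all nonzero $x,v\ge0$. The vector $\bar u_r$ depends on $(\omega_k)_{k>r}$ and $\bar e_r$ on $(\omega_k)_{k\le r}$. Moreover, $A_r\bar u_r$ is parallel to $\bar u_{r-1}$, and $\bar e_{r-1}A_r$ is parallel to $\bar e_r$.

3.1. *A harmonic function.* The next lemma extends the Lyapunov function $a_i+\log x$ of [12, Section 3.1] to several types.

LEMMA 3.1. *There is a function $U(j,x)$, defined for $x\in\mathbb R_+^m\setminus\{0\}$, such that $\mathbf E_jU(J_1,xA_1)=U(j,x)$ and*
$$U(j,tx)=U(j,x)+\log t,\qquad U(j,x)=\log|x|+O(1),\qquad |U(j,x)-U(j,x')|\le\frac{C|x-x'|}{|x|\wedge|x'|}.$$

PROOF. Write $A_r\bar u_r=\ell_r\bar u_{r-1}$. Then $\ell_r\asymp1$ and $\ell_1\cdots\ell_n=|A_{0,n}\bar u_n|\asymp|A_{0,n}|$, so $\mathbf E\log\ell_1=\Lambda=0$. Hence the equation $(I-Q)f(j)=\mathbf E_j\log\ell_1$ has a solution $f$. Put
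$$U(j,x)=\mathbf E_j\log(x\bar u_0)+f(j).$$
Given $J_1$, the vector $\bar u_1$ is independent of $\omega_1$. Therefore
$$\mathbf E_jU(J_1,xA_1)=\mathbf E_j\log(xA_1\bar u_1)+Qf(j)=\mathbf E_j\log(x\bar u_0)+\mathbf E_j\log\ell_1+Qf(j)=U(j,x).$$
The other properties hold because the coordinates of $\bar u_0$ are of order 1. $\square$

By (3), the martingale $M_n=U(J_n,xA_{0,n})-U(j,x)$ has bounded increments and equals $\log|A_{0,n}|+O(1)$.

3.2. *The two regimes.*

LEMMA 3.2. *Let the system be fluctuating and let $q>0$. There are $n_0$ and $c_q>0$ such that $\mathbf E_je^{-qM_{n_0}}\ge1+c_q$ for all $j$ and $x$. Moreover, for each $\epsilon>0$ there is an $n$ such that $\mathbf P_j(|A_{0,n}|<\epsilon)>0$ for all $j$.*

PROOF. For every $L$ there are $j'$ and $n$ with $\mathbf P_{j'}(|\log|A_{0,n}||>L)>0$. From any phase, $j'$ can be reached within $|\mathcal J|$ steps, and these steps change $\log|A_{0,\cdot}|$ by $O(1)$. Taking $L$ large, we find $n_0$ and $c>0$ such that, for every $(j,x)$, some $l\le n_0$ satisfies $\mathbf P_j(|M_l|\ge1)\ge c$. Hence $\mathbf E_jM_{n_0}^2\ge c$.

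The variable $M_{n_0}$ is centered and bounded. On its range $e^{-qz}\ge1-qz+c'z^2$ for some $c'>0$, which proves the first claim. Iterating it gives $\mathbf E_j|A_{0,ln_0}|^{-q}\to\infty$ as $l\to\infty$, which proves the second. $\square$

Call a function $\xi$ of the environment *quasi-local* if $|\xi|\le C$ and, for every $l\ge0$, it is within $Ce^{-cl}$ of a function of $\omega_{-l},\dots,\omega_l$.

LEMMA 3.3. *Let the system be rigid. Then (1) has a stationary solution whose coordinates are of order 1 and quasi-local, and*
$$|A_{r,r+n}-u_re_{r+n}|\le Ce^{-cn}. \tag{5}$$
*The solution is unique up to the change $(e,u)\mapsto(ce,u/c)$, which does not affect $\theta(t)$.*

PROOF. Under $\mathbf P$ the martingale $U(J_n,\bar e_0A_{0,n})$ is bounded. Its increments $U(J_n,\bar e_{n-1}A_n)-U(J_{n-1},\bar e_{n-1})$ are stationary and orthogonal, so they vanish almost surely.

Let $e_r$ be the multiple of $\bar e_r$ with $U(J_r,e_r)=0$. Then $e_{r-1}A_r$ is parallel to $e_r$ and $U(J_r,e_{r-1}A_r)=0$, so $e_{r-1}A_r=e_r$. Put $u_r=\bar u_r/(e_r\bar u_r)$. Then $A_ru_r$ is parallel to $u_{r-1}$ and $e_{r-1}A_ru_r=1$, so (1) holds. Quasi-locality follows from (4) and Lemma 3.1.

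For a coordinate vector $v$ we have $e_rA_{r,r+n}v=e_{r+n}v\asymp1$. Together with (4), this gives $A_{r,r+n}v=(e_{r+n}v)u_r+O(e^{-cn})$, which is (5). Finally, (4) determines the directions of any solution. The ratio of two solutions is then shift invariant, hence constant. $\square$

For $m=1$ we have $U(j,x)=\log x+f(j)$, and the equation for $f$ shows that $f(j)$ depends only on the second coordinate of $j$. So $e_r$ has the form $1/w_{I_{r+1}}$, and $A_r=w_{I_r}/w_{I_{r+1}}$. Conversely, such a relation implies rigidity. This proves the description preceding (2).

We also need a moment bound, proved by the usual martingale approximation.

LEMMA 3.4. *If $\xi_r$ are the shifts of a quasi-local function $\xi$, then for every $q\ge2$,*
$$\Bigl\|\sum_{r=1}^n(\xi_r-\mathbf E\xi)\Bigr\|_q\le C_q\sqrt n .$$
*The constant $C_q$ depends on $\xi$ only through the constants in the definition of quasi-locality.*

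PROOF. By telescoping the approximations, it suffices to prove the bound $C_q(l+1)\sqrt n$ when $|\xi|\le1$ and $\xi$ depends only on $\omega_{-l},\dots,\omega_l$. Let $\mathcal F_r=\sigma(\omega_k:k\le r)$. The sequence $\xi_r-\mathbf E(\xi_r\mid\mathcal F_{r-l-1})$ is a sum of $2l+1$ bounded martingale difference sequences. Also,
$$\mathbf E(\xi_r\mid\mathcal F_{r-l-1})-\mathbf E\xi=(I-Q)f(J_{r-l-1})$$
for some $f$ with $|f|\le C$. The sum of these last terms is a martingale with bounded increments plus a bounded term. Burkholder's inequality finishes the proof. $\square$

**4. Generating functions and their properties.** The order of service within a queue affects neither $Z_r$ nor $T_r$. So we may attach to each job that the server finds in position 1 the $M/G/1$ busy period which that job initiates. Given the environment, these busy periods are i.i.d. Each sends on average $Y_k$ jobs to position $k+1$. By Condition E, its length and its number of services have bounded second moments.

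Write $Z_r=Z_{r-1}A_r+\Delta_r$. Given the environment and $Z_{r-1}=x$, the vector $\Delta_r$ is a sum of $x(1)$ centered i.i.d. vectors of bounded variance, plus a term of bounded mean due to arrivals during the switch. Hence
$$\mathbf E_{j,x}|\Delta_1|\le C(1+|x|)^{1/2},\qquad \mathbf E_{j,x}T_1\le C(1+|x|). \tag{6}$$

For $v\in[0,1]^m$ write $(1-v)^x=\prod_k(1-v(k))^{x(k)}$, and let $\hat G,\hat H$ denote Laplace transforms. For $\varepsilon\ge0$, the same decomposition gives
$$\mathbf E_{j,x}\bigl[e^{-\varepsilon T_1}(1-v)^{Z_1}\mid\omega_1\bigr]=e^{-\varepsilon}\hat H_1(\sigma)\,(1-\Psi(v))^x, \tag{7}$$
where $\Psi(v)=(\psi,v(1),\dots,v(m-1))^{\mathsf T}$. Here $1-\psi$ is the corresponding transform for one busy period, so $\psi$ is nondecreasing in $v$ and $\varepsilon$. Conditioning on the first service yields
$$1-\psi=e^{-\varepsilon}\hat G(\sigma)(1-\rho),\qquad\sigma=\lambda_1\psi+\sum_k\lambda_{k+1}v(k),\qquad\rho=\sum_k\gamma_{k+1}v(k). \tag{8}$$
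Rearranging (8), we obtain
$$\psi=(Av)(1)+\frac{\mu}{\mu-\lambda_1}(F-B), \tag{9}$$
where
$$B=\hat G(\sigma)-1+\sigma/\mu+\rho(1-\hat G(\sigma)),\qquad F=(1-e^{-\varepsilon})\hat G(\sigma)(1-\rho).$$

4.1. *The backward recursion.* In the rest of Section 4 the system is rigid, and $\varepsilon=\delta^2$ lies in a sufficiently small interval $[0,\varepsilon_0]$.

We reverse the indexing. The quantities $A_n,G_n,H_n,\Psi_n,\kappa_n,s_n,p_n,a_n,b_n$ now refer to epoch $1-n$, and $e_n,u_n$ refer to time $-n$. Thus $u_n=A_nu_{n-1}$ and $e_nA_n=e_{n-1}$. Put
$$v_0=(1,\dots,1)^{\mathsf T},\qquad v_n=\Psi_n(v_{n-1}),\qquad y_n=e_nv_n,\qquad D_n=\prod_{l=1}^ne^{-\varepsilon}\hat H_l(\sigma_l).$$
Here $\sigma_n,\rho_n,B_n,F_n$ are the quantities in (8) and (9) at step $n$. A superscript shows the value of $\varepsilon$ when needed. Iterating (7) and using stationarity gives
$$\mathbf E_{j,x}[e^{-\varepsilon T_n};Z_n=0]=\mathbf E\bigl[D_n(1-v_n)^x\mid J_{-n}=j\bigr]. \tag{10}$$
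By (9),
$$y_n=y_{n-1}+\kappa_n(F_n-B_n). \tag{11}$$

LEMMA 4.1. *Uniformly in $n\ge0$ and $\varepsilon$,*
$$y_n\asymp\frac1{n+1}+\delta,\qquad v_n=y_nu_n+O(y_n^2),\qquad 0\le y_n^\varepsilon-y_n^0\le Cn\varepsilon .$$

PROOF. We have $y_n\asymp|v_n|\le m$ and $\kappa_n\asymp1$. By (8) and (9), $cy_{n-1}\le\sigma_n\le C(y_{n-1}+\varepsilon)$ and $\rho_n\le Cy_{n-1}$. For bounded $\sigma$, Jensen's inequality and the bound on the second moment give $\hat G(\sigma)-1+\sigma/\mu\asymp\sigma^2$ and $1-\hat G(\sigma)\asymp\sigma$. Consequently
$$cy_{n-1}^2\le B_n\le C(y_{n-1}+\varepsilon)^2,\qquad F_n=\varepsilon(1+O(y_{n-1}+\varepsilon)),\qquad 0\le F_n\le\varepsilon .$$
Also $y_n\ge cy_{n-1}$, because $v_n(1)\ge1-\hat G_n(\sigma_n)$.

For $\varepsilon=0$, (11) now gives $1/y_n-1/y_{n-1}\asymp1$, so $y_n^0\asymp1/(n+1)$. Next, $v_n^\varepsilon\ge v_n^0$, and $B$ is nondecreasing in $\sigma$ and $\rho$. So (11) gives $0\le y_n^\varepsilon-y_n^0\le Cn\varepsilon$. This proves the first claim for $n\le1/\delta$.

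For larger $n$, note that $|y_n-y_{n-1}|$ is handled as follows. If $y_{n-1}\ge C_1\delta$, with $C_1$ large, then $y_n\le y_{n-1}$. If $y_{n-1}\le c_1\delta$, with $c_1$ small, then $y_n\ge y_{n-1}$. In all cases $cy_{n-1}\le y_n\le y_{n-1}+C\varepsilon$. By induction $y_n$ stays of order $\delta$.

It follows that $\varepsilon\le Cy_n^2$, and so $v_n=A_nv_{n-1}+O(y_n^2)$. By (5),
$$(I-u_ne_n)A_n\cdots A_{l+1}=O(e^{-c(n-l)}).$$
Hence $|v_n-y_nu_n|\le C\sum_{l\le n}e^{-c(n-l)}y_l^2\le Cy_n^2$, since $y_l\le C(n-l+1)y_n$. $\square$

We now refine (11). Let $t\ge1$ satisfy $t\asymp1/y_n$. Lemma 4.1 gives
$$\sigma_n=s_ny_{n-1}+O(t^{-2}),\qquad \rho_n=p_ny_{n-1}+O(t^{-2}).$$
For $\sigma\asymp1/t$, considering $z\le t$ and $z>t$ separately shows that
$$\bigl|e^{-\sigma z}-1+\sigma z-\tfrac12\sigma^2(z\wedge t)^2\bigr|\le C\sigma^2z^2\min(z/t,t/z),$$
$$\bigl|1-e^{-\sigma z}-\sigma(z\wedge t)\bigr|\le C\sigma z\min(z/t,t/z).$$
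Define the bounded random variable
$$\chi_n(t)=\frac1t+\int\min(z/t,t/z)\,\bigl(z^2\,dG_n(z)+z\,dH_n(z)\bigr).$$
Integrate the two inequalities and use $-\log\hat H(\sigma)=1-\hat H(\sigma)+O(\sigma^2)$. We get
$$y_n-y_{n-1}=\kappa_n\varepsilon-a_n(t)y_{n-1}^2+O(\chi_n(t)/t^2), \tag{12}$$
$$-\log(D_n/D_{n-1})=b_n(t)y_{n-1}+O(\chi_n(t)/t). \tag{13}$$

4.2. *Asymptotics without discounting.* As in the one-type theory (see [9]), we work with $1/y_n$.

PROPOSITION 4.2. *The ratio $D_n^0/\Phi'(n)$ converges almost surely to a limit $W\in(0,\infty)$. Its supremum over $n\geq1$ has finite moments of all orders.*

PROOF. Use (12) and (13) with $\varepsilon=0$ and $t=t_n:=2^{\lfloor\log_2n\rfloor}$. Write $a_n,b_n,\chi_n$ for the values at $t_n$, and $\alpha_n,\beta_n,\bar\chi_n$ for their means. Since $\sum_{i\ge0}\min(z/2^i,2^i/z)\le4$, we have $\sum_n\bar\chi_n/n<\infty$. Put
$$S_n=\Bigl|\sum_{l\le n}(a_l-\alpha_l)\Bigr|+\Bigl|\sum_{l\le n}(b_l-\beta_l)\Bigr|+\Bigl|\sum_{l\le n}(\chi_l-\bar\chi_l)\Bigr|,$$
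$$\Gamma_n=1+\sum_{l\le n}(\bar\chi_l+\alpha_n-\alpha_l).$$
The sequence $\alpha_n$ is bounded and nondecreasing, and $\sum_{l\le n}(\alpha_n-\alpha_l)=\sum_{l<n}l(\alpha_{l+1}-\alpha_l)$. Therefore $\sum_n\Gamma_n/n^2<\infty$.

The variables $a_1(t),b_1(t),\chi_1(t)$ are quasi-local uniformly in $t$. Applying Lemma 3.4 on each dyadic block gives $\|S_n\|_q\le C_q\sqrt n$ for all $q\geq2$. By Markov's inequality, $n^*=1\vee\sup\{n:S_n>n^{3/4}\}$ has finite moments of all orders. As $S_n\le Cn$ always,
$$S_n/n\to0\quad\text{a.s.},\qquad\sum_nS_n/n^2\le C+C\log n^*. \tag{14}$$

By (12), $1/y_n-1/y_{n-1}=a_n+O(\chi_n)$. Summing gives $1/y_{n-1}=n\alpha_n+O(S_n+\Gamma_n)$. Since both $1/y_{n-1}$ and $n\alpha_n$ are of order $n$, (13) becomes
$$-\log\frac{D_n}{D_{n-1}}=\frac{\theta(t_n)}n+\frac{b_n-\beta_n}{n\alpha_n}+O\Bigl(\frac{S_n+\Gamma_n}{n^2}+\frac{\chi_n}n\Bigr).$$
The error terms have sum at most $C+C\log n^*$. Indeed, this follows from (14) and
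$$\sum_n\frac{\chi_n}n\le\sum_nn^{-2}\sum_{l\le n}\chi_l\le\sum_n\frac{S_n+\Gamma_n}{n^2}.$$
For the second term we sum by parts, using (14) and
$$0\le\frac1{n\alpha_n}-\frac1{(n+1)\alpha_{n+1}}\le\frac C{n^2}+\frac{C(\alpha_{n+1}-\alpha_n)}n .$$
The resulting series converges, and its partial sums are bounded in absolute value by $C+C\log n^*$.

Finally, $\theta(\cdot)$ has bounded variation on $[1,\infty)$, so $\sum_{l\le n}\theta(t_l)/l+\log\Phi'(n)$ converges. Hence $\log(D_n/\Phi'(n))$ converges almost surely, and $D_n/\Phi'(n)\le C(n^*)^C$. $\square$

4.3. *Asymptotics with discounting.* Put $\kappa=\mathbf E\kappa_1$ and $\zeta=\sqrt{\alpha\kappa}$.

LEMMA 4.3. *For all $n$ we have $e^{-Cn^2\varepsilon}\le D_n^\varepsilon/D_n^0\le1$. If $z>0$ and $n=\lfloor z/\delta\rfloor$, then almost surely, as $\delta\to0$,*
$$\frac{y_n^\varepsilon}\delta\to\sqrt{\kappa/\alpha}\,\coth(\zeta z),\qquad\frac{D_n^\varepsilon}{D_n^0}\to\Bigl(\frac{\zeta z}{\sinh\zeta z}\Bigr)^\theta .$$

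PROOF. We have $v_l^\varepsilon\ge v_l^0$, so Lemma 4.1 gives $0\le\sigma_l^\varepsilon-\sigma_l^0\le Cl\varepsilon$. The function $\log\hat H_l$ is nonincreasing and Lipschitz on bounded intervals. This proves the first claim.

Let $f_\delta$ be the piecewise linear function with $f_\delta(n\delta)=y_n^\varepsilon/\delta$. When $n\delta$ lies in a compact subset of $(0,\infty)$, we may use (12) and (13) with $t=1/\delta$. In particular, the $f_\delta$ are bounded and uniformly Lipschitz on such a set.

The quantities $\chi_n(t)$, $a_n(\infty)-a_n(t)$ and $b_n(\infty)-b_n(t)$ are at most a constant times
$$\frac1t+\int\min(w/t,1)\,\bigl(w^2\,dG_n(w)+w\,dH_n(w)\bigr).$$
This bounded variable decreases to 0 as $t\to\infty$. By the ergodic theorem, its average over $n\le z/\delta$, at $t=1/\delta$, tends to 0. The averages of $\kappa_n$, $a_n(\infty)$ and $b_n(\infty)$ over $z_1/\delta<n\le z_2/\delta$ tend to $\kappa$, $\alpha$ and $\beta$.

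So by (12), every locally uniform subsequential limit $f$ of $f_\delta$ solves $f'=\kappa-\alpha f^2$. Lemma 4.1 gives $f(z)\ge c/z$, which forces $f(z)=\sqrt{\kappa/\alpha}\coth(\zeta z)$. In the same way, $y^0_{\lfloor z/\delta\rfloor}/\delta\to1/(\alpha z)$ locally uniformly.

By (13), the increment of $\log(D_n^\varepsilon/D_n^0)$ between $n=\lfloor z_0/\delta\rfloor$ and $n=\lfloor z/\delta\rfloor$ therefore tends to
$$-\beta\int_{z_0}^z\Bigl(f(w)-\frac1{\alpha w}\Bigr)dw=-\theta\Bigl[\log\frac{\sinh\zeta w}{\zeta w}\Bigr]_{z_0}^z .$$
The initial part is $O(z_0^2)$ by the first claim. Let $z_0\to0$. $\square$

Define $\bar R(\varepsilon)=\sum_{n\ge0}\mathbf ED_n^\varepsilon$, which is finite for $\varepsilon>0$.

PROPOSITION 4.4. *We have $\bar R(0)<\infty$ if and only if $\Phi(\infty)<\infty$. If $\theta>0$ and $\Phi(\infty)=\infty$, then $\bar R(\varepsilon)\sim c_0\Phi(1/\delta)$ as $\varepsilon\to0$, for some $c_0\in(0,\infty)$.*

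PROOF. Proposition 4.2 gives $\mathbf ED_n^0\sim\mathbf EW\,\Phi'(n)$, and the first claim follows.

Suppose $\theta>0$, so that some phase has a nonzero switching time. Each step using that phase multiplies $D_n^\varepsilon$ by at most $e^{-c\delta}$, since $\sigma_n\ge c\delta$. In any $|\mathcal J|$ consecutive steps the phase occurs with conditional probability at least $c$. Apply this after step $\lfloor1/\delta\rfloor$, and use Proposition 4.2 and the Cauchy–Schwarz inequality. We obtain
$$\mathbf ED_n^\varepsilon\le C\Phi'(1/\delta)e^{-c\delta n},\qquad n\ge1/\delta . \tag{15}$$
We also have $\mathbf ED_n^\varepsilon\le C\Phi'(n)$ for all $n\ge1$.

If $\theta<1$, Karamata's theorem gives $t\Phi'(t)\sim(1-\theta)\Phi(t)$. By Proposition 4.2 and Lemma 4.3,
$$\mathbf ED^\varepsilon_{\lfloor z/\delta\rfloor}\big/\Phi'(1/\delta)\to\mathbf EW\,(\zeta/\sinh\zeta z)^\theta .$$
The terms with $n\le z_0/\delta$ contribute at most $(Cz_0^{1-\theta}+o(1))\Phi(1/\delta)$. For the other terms we use dominated convergence and (15). Letting $z_0\to0$ proves the claim with
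$$c_0=(1-\theta)\,\mathbf EW\int_0^\infty(\zeta/\sinh\zeta z)^\theta dz .$$

If $\theta=1$, then $\Phi$ is slowly varying and $t\Phi'(t)=o(\Phi(t))$. For fixed $z_0$, the terms with $n>z_0/\delta$ contribute $O(\Phi'(1/\delta)/\delta)=o(\Phi(1/\delta))$. By Lemma 4.3, the sum of the other terms is within a factor $e^{Cz_0^2}$ of
$$\sum_{n\le z_0/\delta}\mathbf ED_n^0\sim\mathbf EW\,\Phi(1/\delta).$$
So the claim holds with $c_0=\mathbf EW$. $\square$

**5. Proofs for the polling system.** We return to the original direction of time, except when quoting Section 4. We shall use the following *accessibility property*: from any $(j,x)$ with $x\ne0$, the chain reaches states with arbitrarily large $|Z_r|$ before time $N$ with positive probability. Indeed, some job is served within $m$ epochs, and any number of jobs may arrive at position 2 during its service.

5.1. *An occupation bound in the fluctuating case.*

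LEMMA 5.1. *If the system is fluctuating, then for every $q>0$,*
$$\sup_{j,\,x\neq0}\ \mathbf E_{j,x}\sum_{r<N}|Z_r|^{-q}<\infty .$$

PROOF. Constants in this proof may depend on $q$. Put $\phi(j,x)=e^{-qU(j,x)}$ for $x\ne0$, and $\phi(j,0)=0$. On nonzero integer vectors, $\phi$ is bounded and of order $|x|^{-q}$.

Iterating (6) gives $\mathbf E_{j,x}|Z_n-xA_{0,n}|\le C_n|x|^{1/2}$ for each $n$. Take $n_0$ from Lemma 3.2. With probability tending to 1 as $|x|\to\infty$, we have $N>n_0$ and
$$|U(X_{n_0})-U(J_{n_0},xA_{0,n_0})|\le|x|^{-1/4}.$$
Since $M_{n_0}$ is bounded, Lemma 3.2 shows that for some $L_0$ and all $x\neq0$,
$$\mathbf E_{j,x}\phi(X_{n_0\wedge N})-\phi(j,x)\ge c\,\phi(j,x)-C\,\mathbf 1\{|x|\le L_0\}.$$
Apply this at each time $r<N$, take expectations and sum. The left sides telescope, and so
$$c\,\mathbf E_{j,x}\sum_{r<N}\phi(X_r)\le n_0\sup\phi+C\,\mathbf E_{j,x}\#\{r<N:|Z_r|\le L_0\}.$$

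It remains to bound the last expectation. By Lemma 3.2, choose $n_1$ with $\mathbf P_j(|A_{0,n_1}|<1/(2L_0))>0$ for all $j$. Fix an environment in this event and let $|x|\le L_0$. With probability at least $c$, no job arrives during the first $n_1$ switches. Conditionally on that, the mean of $|Z_{n_1}|$ is $|xA_{0,n_1}|\le1/2$. Thus $\mathbf P_{j,x}(N\le n_1)\ge c'>0$ whenever $0<|x|\le L_0$, and the expected number of visits is at most $n_1/c'$. $\square$

5.2. *Proof of Theorems 2.1(i) and 2.2(i).* We correct an approximately harmonic function by its total drift, as is done for random walks in [6]. Set $U(j,0)=0$, and for $x\ne0$ let
$$\mathsf d(j,x)=\mathbf E_{j,x}U(X_1)-U(j,x).$$

If $|\Delta_1|\le|xA_1|/2$, Lemma 3.1 gives $|U(X_1)-U(J_1,xA_1)|\le C|\Delta_1|/|x|$. Otherwise $|\Delta_1|\ge c|x|$, and this difference is at most
$$C+\log|x|+\log^+(|Z_1|/|x|)\le C(1+\log|x|)\,|\Delta_1|/|x| .$$
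By (6), the mean of the absolute difference is at most $C|x|^{-1/4}$. Since $\mathbf E_jU(J_1,xA_1)=U(j,x)$, we get $|\mathsf d(j,x)|\le C|x|^{-1/4}$. Lemma 5.1 now gives
$$\mathbf E_{j,x}\sum_{r<N}|\mathsf d(X_r)|\le C. \tag{16}$$

The martingale $U(X_{r\wedge N})-\sum_{l<r\wedge N}\mathsf d(X_l)$ is bounded below by an integrable random variable, so it converges almost surely. By (16), $U(X_{r\wedge N})$ has a finite limit. On $\{N=\infty\}$, however, Lemma 5.1 forces $|Z_r|\to\infty$. Hence $N<\infty$ almost surely, which proves Theorem 2.1(i).

Define
$$V(j,x)=U(j,x)+\mathbf E_{j,x}\sum_{r<N}\mathsf d(X_r).$$
By (16), $V(j,x)=\log|x|+O(1)$. For $L>|x|$, let $N_L=\min\{r:|Z_r|>L\}$ and $N'=N\wedge N_L$. Lemma 5.1 gives $\mathbf E_{j,x}N'<\infty$, and the martingale increments have bounded conditional first moments. Optional stopping and (16) yield
$$\mathbf E_{j,x}[U(X_{N_L});N_L<N]\to V(j,x),\qquad L\to\infty .$$

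On $\{N_L<N\}$ we have $L<|Z_{N_L}|\le CL+|\Delta_{N_L}|$, so $|U(X_{N_L})-\log L|\le C+|\Delta_{N_L}|/L$. By (6) and Lemma 5.1 with $q=1/4$,
$$\mathbf E_{j,x}[|\Delta_{N_L}|;N_L<N]\le C\,\mathbf E_{j,x}\sum_{r<N'}|Z_r|^{1/2}\le CL^{3/4}.$$
It follows that
$$\mathbf P_{j,x}(N_L<N)\log L\to V(j,x). \tag{17}$$
The limit is positive for large $|x|$. By (17), the Markov property and accessibility, it is positive for every $x\ne0$.

Every job must be served before the system empties, so $\{N_t<N\}\subset\{\tau>t\}$. In the other direction, (6) and Lemma 5.1 give
$$\mathbf E_{j,x}T_{N'}\le C\,\mathbf E_{j,x}\sum_{r<N'}|Z_r|\le C_qL^{1+q},\qquad 0<q<1.$$
Taking $L=t^{1-q}$ and using Markov's inequality, we obtain
$$\mathbf P_{j,x}(N_t<N)\le\mathbf P_{j,x}(\tau>t)\le\mathbf P_{j,x}(N_L<N)+C_qt^{-q^2}.$$
Multiply by $\log t$, apply (17) and let $q\to0$. This proves Theorem 2.2(i). $\square$

5.3. *Proof of Theorems 2.1(ii) and 2.2(ii) when $\theta>0$.* By (10),
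$$R_\varepsilon(j,x):=\sum_{n\ge0}\mathbf E_{j,x}[e^{-\varepsilon T_n};Z_n=0]=\sum_{n\ge0}\mathbf E\bigl[D_n^\varepsilon(1-v_n^\varepsilon)^x\mid J_{-n}=j\bigr].$$
In particular, $\sum_j\varpi(j)R_\varepsilon(j,0)=\bar R(\varepsilon)$ and $R_\varepsilon(j,x)\le C\bar R(\varepsilon)$.

Suppose that $\Phi(\infty)<\infty$, so that $\bar R(0)<\infty$. All coordinates of $v_n^0$ are positive, so dominated convergence gives
$$\mathbf P_{j,x}(N<\infty)\le R_0(j,x)\to0,\qquad|x|\to\infty .$$
By accessibility, the system is transient.

Suppose now that $\Phi(\infty)=\infty$. For $\varepsilon\geq0$ put
$$K_\varepsilon(j,x)=\sum_{n\ge0}\mathbf E\bigl[D_n^\varepsilon\bigl(1-(1-v_n^\varepsilon)^x\bigr)\mid J_{-n}=j\bigr].$$
For $\varepsilon>0$ this equals $R_\varepsilon(j,0)-R_\varepsilon(j,x)$. Each term is continuous at $\varepsilon=0$. By Lemma 4.1, the $n$th term is at most
$$C|x|\Bigl(\frac{\mathbf ED_n^0}{n+1}+\delta\,\mathbf ED_n^\varepsilon\Bigr).$$
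Because $\theta>0$, we have $\sum_n\mathbf ED_n^0/(n+1)<\infty$. Proposition 4.4 gives $\delta\bar R(\varepsilon)\to0$, since $\Phi(t)=o(t)$. Hence
$$0\le K_\varepsilon(j,x)\le C|x|,\qquad K_\varepsilon(j,x)\to K_0(j,x)\quad(\varepsilon\to0).$$

Next let $f_\varepsilon(j)=R_\varepsilon(j,0)-\bar R(\varepsilon)$, a function of $\varpi$-mean zero. The first-step equation $R_\varepsilon(j,0)=1+\mathbf E_{j,0}[e^{-\varepsilon T_1}R_\varepsilon(X_1)]$ can be written as
$$(I-Q)f_\varepsilon(j)=1-\mathbf E_{j,0}K_\varepsilon(X_1)-\mathbf E_{j,0}\bigl[(1-e^{-\varepsilon T_1})R_\varepsilon(X_1)\bigr].$$
By (6), the last term is $O(\varepsilon\bar R(\varepsilon))=o(1)$, and the middle term converges by dominated convergence. The operator $I-Q$ is invertible on functions of mean zero, so $f_\varepsilon$ converges to a finite limit $f_0$. In particular, $R_0(j,0)=\infty$ for every $j$. Fatou's lemma then gives $K_0(j,x)\to\infty$ as $|x|\to\infty$.

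For $x\ne0$, the strong Markov property gives $R_\varepsilon(j,x)=\mathbf E_{j,x}[e^{-\varepsilon\tau}R_\varepsilon(J_N,0);N<\infty]$. Equivalently,
$$\bar R(\varepsilon)\bigl(1-\mathbf E_{j,x}e^{-\varepsilon\tau}\bigr)=K_\varepsilon(j,x)-f_\varepsilon(j)+\mathbf E_{j,x}[e^{-\varepsilon\tau}f_\varepsilon(J_N);N<\infty]. \tag{18}$$
The right side is bounded as $\varepsilon\to0$, while $\bar R(\varepsilon)\to\infty$. Thus $\tau<\infty$ almost surely, and the system is recurrent.

The right side of (18) converges to
$$V_0(j,x)=K_0(j,x)-f_0(j)+\mathbf E_{j,x}f_0(J_N),$$
which is positive for large $|x|$. If $(j',x')$ is reached from $(j,x)$ before time $N$ with probability $p$, then $1-\mathbf E_{j,x}e^{-\varepsilon\tau}\ge p\,(1-\mathbf E_{j',x'}e^{-\varepsilon\tau})$. So accessibility gives $V_0(j,x)>0$ for all $x\ne0$. By Proposition 4.4,
$$1-\mathbf E_{j,x}e^{-\varepsilon\tau}\sim\frac{V_0(j,x)}{c_0\,\Phi(\varepsilon^{-1/2})}.$$

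We finish with the Tauberian theorem [5, Corollary 8.1.7]. It states that, for $0\le\nu<1$ and $\ell$ slowly varying, $1-\mathbf Ee^{-\varepsilon\tau}\sim\varepsilon^\nu\ell(1/\varepsilon)$ if and only if $\mathbf P(\tau>t)\sim t^{-\nu}\ell(t)/\Gamma(1-\nu)$. Taking $\nu=(1-\theta)/2$ proves Theorem 2.2(ii), with
$$V(j,x)=\frac{V_0(j,x)}{c_0\,\Gamma((1+\theta)/2)}.\qquad\square$$

5.4. *Proof of Theorems 2.1(ii) and 2.2(ii) when $\theta=0$.* All switching times now vanish. Thus $\Phi(t)=t-1$, $D_n^\varepsilon=e^{-\varepsilon n}$, and $Z_r$ stays at 0 after time $N$. Since $T_n=\tau+n-N$ for $n\ge N$, (10) reads
$$\mathbf E_{j,x}[e^{-\varepsilon(\tau-N)};N\le n]=\mathbf E[(1-v_n^\varepsilon)^x\mid J_{-n}=j]. \tag{19}$$
With $\varepsilon=0$, Lemma 4.1 gives $\mathbf P_{j,x}(N>n)\le C|x|/n$. So the system is recurrent. For fixed $x$, the same bound gives
$$\mathbf E_{j,x}(1-e^{-\varepsilon N})=O(\varepsilon\log(1/\varepsilon))=o(\delta).$$

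Now take $n=\lfloor z/\delta\rfloor$ in (19). By Lemmas 4.1 and 4.3, bounded convergence and stationarity, the right side is
$$1-\delta\sqrt{\kappa/\alpha}\,\coth(\zeta z)\,\mathbf E_j(xu_0)+o(\delta).$$
The left side differs from $\mathbf E_{j,x}e^{-\varepsilon\tau}$ by at most
$$\mathbf P_{j,x}(N>n)+\mathbf E_{j,x}(1-e^{-\varepsilon N})\le C|x|\delta/z+o(\delta).$$
Letting $\delta\to0$ and then $z\to\infty$, we find
$$1-\mathbf E_{j,x}e^{-\varepsilon\tau}\sim\sqrt{\varepsilon\kappa/\alpha}\;\mathbf E_j(xu_0).$$
The Tauberian theorem with $\nu=1/2$ completes the proof. $\square$
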